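# The Segal conjecture for infinite discrete groups by completion at one element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück extended the Segal conjecture from finite groups to proper actions of discrete groups. We give a short proof of his theorem in its full pro-isomorphism form. Like Lück, we start from Carlsson's theorem for finite groups. We show that the augmentation ideal can be replaced by a single element with explicit marks. The proof uses no spectral sequence, no Bredon cohomology and no classification of prime ideals.

## 1. Introduction

Let $G$ be a discrete group. Write $\pi_G^*$ for equivariant stable cohomotopy, $\pi_s^*$ for unreduced ordinary stable cohomotopy, and $Z^{(n)}$ for the $n$-skeleton of $Z$. For a proper $G$-CW-complex $L$, the *augmentation ideal* $I_G(L)\subset\pi_G^0(L)$ consists of the classes that pull back to zero along every $G$-map $G\to L$. We abbreviate $M/JM$ to $M/J$.

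**Theorem 1** (Lück [9, Theorem 0.2]). *Let $L$ be a finite-dimensional proper $G$-CW-complex whose isotropy groups have bounded order. Let $X$ be a finite proper $G$-CW-complex and $f\colon X\to L$ a $G$-map. For every $m\in\mathbb Z$, the natural map*

$$\lambda\colon\ \{\pi_G^m(X)/I_G(L)^n\}_{n\ge1}\longrightarrow\{\pi_s^m((EG\times_GX)^{(n-1)})\}_{n\ge1}$$

*is a pro-isomorphism. In particular,*

$$\pi_G^m(X)^\wedge_{I_G(L)}\cong\pi_s^m(EG\times_GX).$$

*If the classifying space $\underline EG$ for proper actions has a finite model, then $\pi_G^m(\underline EG)^\wedge_{I_G(\underline EG)}\cong\pi_s^m(BG)$.*

### Previous work

For finite $G$ and $L=\mathrm{pt}$, this is the Segal conjecture. It was proved by Carlsson [4]; see [1] for the pro-group formulation. The content of Lück's theorem is the passage from finite to infinite groups. The analogous passage for $K$-theory is due to Lück and Oliver [10].

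Lück's is the only proof of Theorem 1 that I know of. Bárcenas [3] treats a variant for families of $p$-subgroups by the same method. The recent work of Nikolaus [11] concerns finite groups, and hence the input to this passage.

### What is new

Define a function on finite groups by

$$\chi(K)=\begin{cases}0&\text{if $K$ is trivial,}\\ p&\text{if $K$ is a nontrivial $p$-group, $p$ prime,}\\ 1&\text{otherwise.}\end{cases}$$

An element of the Burnside ring $A(H)=\pi_G^0(G/H)$ is determined by its marks, which form an integer-valued function on the subgroups of $H$. We prove the following sharper statement, from which Theorem 1 follows at once.

**Theorem 2.** *Let $G$ and $L$ be as in Theorem 1. There are an integer $b\ge1$ and an element $x\in I_G(L)$ with the following properties.*

*(a) The pullback of $x$ along any $G$-map $G/H\to L$ has marks $K\mapsto\chi(K)^b$.*

*(b) For all $X$, $f$ and $m$ as in Theorem 1, the natural map*

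$$\mu\colon\ \{\pi_G^m(X)/x^n\}_{n\ge1}\longrightarrow\{\pi_s^m((EG\times_GX)^{(n-1)})\}_{n\ge1}$$

*is a pro-isomorphism.*

The main difficulty in Theorem 1 is to show that $I_G(L)$ is large enough to define the augmentation topology on every orbit. The table compares the tools used in the two proofs.

| Task | In [9, §§2, 4, 5] | Here |
|---|---|---|
| Find compatible elements of the rings $A(H)$ | Embeddings in a symmetric group, with one element for each prime and one more | A power of $\chi$, which depends only on the order of a subgroup |
| Show that they define the right topology | Dress's classification of the prime ideals of $A(H)$, and a nilradical argument | One congruence |
| Realize them on $L$ | The multiplicative equivariant Atiyah–Hirzebruch spectral sequence, Bredon cohomology, and limits over an orbit category | The binomial formula |
| Show that completion is exact | Pro-exactness for ideals in Noetherian rings (Artin–Rees) | The snake lemma |

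Two ideas are retained from earlier proofs. The first is the induction over cells with pro-groups, as in [9, 10]; the use of pro-groups goes back to Atiyah and Segal [2]. The second is that taking powers removes obstructions. This is used in [9] and goes back to Quillen [12]. The three cases in the definition of $\chi$ are familiar from the study of $I$-adic completion; see [13]. The congruence (3) below is suggested by Dress's $p$-local idempotents [7], although we do not use his results.

## 2. Inputs and conventions

We use three known facts, all of which are also inputs to [9]. No result proved in [9] is used.

**(F1) Formal properties** [5, 8]. The theory $\pi_G^*$ is represented by the $G$-sphere spectrum. It is a multiplicative cohomology theory on proper $G$-CW-pairs, and it takes disjoint unions to products. For finite $H\le G$, we have $\pi_G^*(G/H)=\pi_H^*(\mathrm{pt})$ and $\pi_H^0(\mathrm{pt})=A(H)$. A $G$-map $G/K\to G/H$ induces restriction along an injective homomorphism $K\to H$. Projection gives a multiplicative transformation of cohomology theories

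$$\beta\colon\ \pi_G^*(Y)\longrightarrow\pi_G^*(EG\times Y)\cong\pi_s^*(EG\times_GY),$$

and likewise for pairs. For $Y=G/H$, this is the corresponding map $\pi_H^*(\mathrm{pt})\to\pi_s^*(BH)$ for the group $H$, with $BH=EG/H$.

**(F2) Finiteness.** If $H$ is finite and $j\ne0$, then $\pi_H^j(\mathrm{pt})$ is finite. This follows from the Segal–tom Dieck splitting [6, II.7.7] and Serre's finiteness theorem.

**(F3) Carlsson's theorem** [4, 1]. Let $H$ be finite, with augmentation ideal $I(H)\subset A(H)$. For every $m$, the map $\beta$ induces a pro-isomorphism

$$\{\pi_H^m(\mathrm{pt})/I(H)^n\}_n\longrightarrow\{\pi_s^m(BH^{(n-1)})\}_n.$$

The appendix recalls how this form follows from the usual statement about completions.

**Towers.** A tower $\{M_n\}$ of abelian groups is *pro-zero* if for each $n$ some transition map $M_{n+k}\to M_n$ is zero. A map of towers is a *pro-isomorphism* if its kernel and cokernel are pro-zero. Towers modulo pro-zero towers form an abelian category, so the five lemma applies to pro-isomorphisms. Pro-isomorphisms induce isomorphisms on $\lim$ and $\lim^1$.

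By cellular approximation of maps and homotopies, the tower $\{\pi_s^m(Z^{(n-1)})\}$ depends, up to pro-isomorphism, only on the homotopy type of $Z$. We may therefore use the product cell structure on $EG\times_GY$. Put

$$B_nY=(EG\times_GY)^{(n-1)}.$$

Skeleta of negative dimension are empty.

**The maps $\lambda$ and $\mu$.** Recall the standard consequence of relative cup products for an excisive cover $Z=U\cup V$:

$$u|_U=0\ \text{ and }\ v|_V=0\quad\Longrightarrow\quad uv=0.\tag{1}$$

Suppose that $Z$ is a CW-complex of dimension less than $n$. Then a product of $n$ classes in $\pi_s^0(Z)$, each vanishing at every point, is zero. This is clear for $n=1$. For the inductive step, apply (1) with $V$ the union of the open $(n-1)$-cells and $U\simeq Z^{(n-2)}$ the complement of their centres.

The image under $\beta f^*$ of an element of $I_G(L)$ vanishes at every point of $EG\times_GX$. Hence $I_G(L)^n$ maps to zero in $\pi_s^0(B_nX)$. It follows that $\beta$ induces the map $\lambda$ of Theorem 1, and also the map $\mu$ for any $x\in I_G(L)$.

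## 3. One element of the Burnside ring

Let $H$ be finite, and let $C(H)$ be the ring of conjugation-invariant integer-valued functions on the subgroups of $H$. Send a finite $H$-set $S$ to its marks $K\mapsto|S^K|$. This identifies $A(H)$ with a subring of finite index in $C(H)$, because the matrix of marks of the transitive $H$-sets is triangular with nonzero diagonal. We then have

$$I(H)=\{y\in A(H):y(1)=0\}.$$

If $K$ is a $p$-group, counting $K$-orbits gives $y(K)\equiv y(1)\pmod p$ for all $y\in A(H)$.

We regard $\chi$ as an element of $C(H)$, and write $\varphi$ for Euler's function.

**Lemma 3.** *Suppose that $N\ge2$ and $N\,C(H)\subset A(H)$. If $a$ is a positive multiple of $\varphi(N)$, then $\chi^a\in A(H)$ and*

$$I(H)^{2a}\subset\chi^aA(H)\subset I(H).$$

*Proof.* Let $p$ be a prime dividing $N$, and let $q=p^v$ be the largest power of $p$ dividing $N$. Since $\varphi(q)$ divides $a$ and $a\ge\varphi(q)\ge v$, every integer $t$ satisfies

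$$t^a\equiv\begin{cases}0\pmod q&\text{if }p\mid t,\\ 1\pmod q&\text{if }p\nmid t.\end{cases}\tag{2}$$

Let $P$ be a Sylow $p$-subgroup of $H$, and let $K\le H$. If $K$ is a $p$-group, possibly trivial, then $p\mid\chi(K)$ and $|(H/P)^K|\equiv|H/P|\not\equiv0\pmod p$. Otherwise $p\nmid\chi(K)$ and $(H/P)^K$ is empty. So (2) gives

$$\chi^a\equiv1-[H/P]^a\pmod{q\,C(H)}.\tag{3}$$

Thus $(N/q)\chi^a\in A(H)+N\,C(H)=A(H)$. As $p$ varies, the integers $N/q$ have greatest common divisor $1$. Hence $\chi^a\in A(H)$, and $\chi^a\in I(H)$ because $\chi(1)=0$.

An element of $I(H)$ vanishes at the trivial group, and its value at each $p$-subgroup is divisible by $p$. In other words, $I(H)\subset\chi\,C(H)$. So every $y\in I(H)^{2a}$ has the form $y=\chi^{2a}c$ with $c\in C(H)$. By (2), we have $t^a\equiv t^{2a}\pmod N$ for every integer $t$. Therefore

$$\chi^ac\equiv y\pmod{N\,C(H)}.$$

It follows that $\chi^ac\in A(H)$, and so $y=\chi^a\cdot\chi^ac\in\chi^aA(H)$. ∎

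## 4. Extending the element over $L$

Choose $d\ge1$ and $h$ such that $\dim L\le d$ and all isotropy groups of $L$ have order at most $h$. Up to isomorphism, there are finitely many groups of order at most $h$. By (F2), we can therefore choose one integer $N\ge2$ that annihilates all the groups

$$C(H)/A(H)\quad\text{and}\quad\pi_H^{-j}(\mathrm{pt})\qquad(|H|\le h,\ \ 1\le j\le d).$$

Put $a=\varphi(N)$ and $b=aN^{d-1}$.

**Lemma 4.** *There is an element $x\in I_G(L)$ whose pullback along every $G$-map $G/H\to L$ is $\chi^b$.*

*Proof.* Call a class on $G/H\times S^{r-1}$ *constant* if it is pulled back from $G/H$. A constant class extends over $G/H\times D^r$. By Mayer–Vietoris and the disjoint union axiom, a class on $L^{(r-1)}$ therefore extends over $L^{(r)}$ if its pullback along each attaching map is constant.

The space $L^{(0)}$ is a disjoint union of orbits. By Lemma 3, there is a class $y_0\in\pi_G^0(L^{(0)})$ equal to $\chi^a$ on each of them. Since $\chi(K)$ depends only on $|K|$, the pullback of $y_0$ along any $G$-map $G/H\to L^{(0)}$ is again $\chi^a$. In particular, its values at the two ends of each equivariant $1$-cell agree. So $y_0$ extends over $L^{(1)}$.

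Now let $2\le r\le d$ and $y\in\pi_G^0(L^{(r-1)})$. We claim that $y^N$ extends over $L^{(r)}$. Choose a base point $*$ on the equator of $S^{r-1}$. The pullback of $y$ along an attaching map $G/H\times S^{r-1}\to L^{(r-1)}$ has the form $c+\varepsilon$, where $c$ is constant and $\varepsilon$ lies in the reduced summand

$$\pi_G^0\bigl(G/H\times(S^{r-1},*)\bigr)\cong\pi_H^{1-r}(\mathrm{pt}).$$

We have $N\varepsilon=0$ by the choice of $N$. We also have $\varepsilon^2=0$ by (1), since $\varepsilon$ vanishes over both hemispheres. Hence

$$(c+\varepsilon)^N=c^N+Nc^{N-1}\varepsilon=c^N$$

is constant, which proves the claim.

Applying the claim for $r=2,\dots,d$ gives a class $x\in\pi_G^0(L)$ that restricts to $y_0^{N^{d-1}}$ on $L^{(0)}$. Every $G$-map $G/H\to L$ is $G$-homotopic to a map into $L^{(0)}$, so it pulls $x$ back to $\chi^b$. Taking $H=1$ shows that $x\in I_G(L)$. ∎

## 5. Proofs of the theorems

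*Proof of Theorem 2.* Take $b$ and $x$ from Section 4. Then (a) holds.

For (b), let $Y'\subset Y$ be $G$-subcomplexes of $X$. The element $x$ acts through $f$ on the long exact sequence of this pair. Since $x^n$ maps to zero in $\pi_s^0(B_nX)$, the transformation $\beta$ induces maps

$$\mu_{Y,Y'}\colon\ \{\pi_G^m(Y,Y')/x^n\}_n\longrightarrow\{\pi_s^m(B_nY,B_nY')\}_n.$$

These commute with restrictions and boundary maps.

*Step 1: both sides have long exact sequences.* On the right, we use the exact sequences of the pairs $(B_nY,B_nY')$.

On the left, all the groups $\pi_G^m(Y,Y')$ are finitely generated, by (F1), (F2) and induction over cells. So it suffices to show that $M\mapsto\{M/x^n\}$ is exact, modulo pro-zero towers, on $\mathbb Z[x]$-modules that are finitely generated over $\mathbb Z$. Given a short exact sequence $0\to M'\to M\to M''\to0$ of such modules, the snake lemma gives an exact sequence of towers

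$$\{\ker(x^n\colon M''\to M'')\}\to\{M'/x^n\}\to\{M/x^n\}\to\{M''/x^n\}\to0.$$

The transition maps of the first tower are multiplication by $x$. Its terms form an ascending chain of subgroups of $M''$. This chain stabilizes, so a fixed power of $x$ kills all of them. The first tower is therefore pro-zero.

*Step 2: one cell.* Suppose that $Y$ is obtained from $Y'$ by attaching one cell $G/H\times D^r$. The cells of $EG\times_GY$ outside $EG\times_GY'$ are the products of $D^r$ with the cells of $BH=EG/H$. Excision and suspension give

$$\pi_G^m(Y,Y')\cong\pi_H^{m-r}(\mathrm{pt})=:M,\qquad\pi_s^m(B_nY,B_nY')\cong\pi_s^{m-r}(BH^{(n-r-1)}).$$

By (a), $x$ acts on $M$ as $\chi^b$. By naturality of $\beta$, the map $\mu_{Y,Y'}$ is then the composite

$$\{M/\chi^{bn}\}\to\{M/I(H)^n\}\to\{\pi_s^{m-r}(BH^{(n-1)})\}\to\{\pi_s^{m-r}(BH^{(n-r-1)})\}.$$

The group $H$ fixes a point of $L$, so $|H|\le h$. Lemma 3 therefore applies with exponent $b$ and gives

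$$I(H)^{2bn}\subset\chi^{bn}A(H)\subset I(H)^n.$$

Thus the first map is a pro-isomorphism. The second is one by (F3). The third is one because it is a shift of a tower along its own transition maps.

*Step 3: induction.* Build $X$ from the empty set by attaching its finitely many equivariant cells in order of dimension. By Steps 1 and 2 and the five lemma, $\mu_{Y,\emptyset}$ is a pro-isomorphism in all degrees at every stage $Y$. The last stage is (b). ∎

*Proof of Theorem 1.* Since $x\in I_G(L)$, the map $\mu$ is the composite of the levelwise surjection

$$\{\pi_G^m(X)/x^n\}\longrightarrow\{\pi_G^m(X)/I_G(L)^n\}$$

with $\lambda$. Hence $\ker\lambda$ is a quotient of $\ker\mu$, and $\operatorname{coker}\lambda=\operatorname{coker}\mu$. Both are pro-zero by Theorem 2, so $\lambda$ is a pro-isomorphism.

The source of $\lambda$ has surjective transition maps. So $\lim^1$ vanishes for the source, and hence for the target, in every degree. Milnor's exact sequence now gives

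$$\pi_s^m(EG\times_GX)\cong\lim_n\pi_s^m(B_nX)\cong\pi_G^m(X)^\wedge_{I_G(L)}.$$

For the last assertion, take $X=L=\underline EG$ and $f=\mathrm{id}$. The $G$-CW-complex $EG\times\underline EG$ is free and contractible, so its quotient is a model for $BG$. ∎

## Appendix. The pro-form of Carlsson's theorem

Carlsson's theorem is often stated as the isomorphism

$$\pi_H^m(\mathrm{pt})^\wedge_{I(H)}\cong\pi_s^m(BH)$$

induced by $\beta$, for finite $H$ and all $m$. For completeness, here is the standard deduction of (F3) from this statement.

Choose $BH$ with finite skeleta. For $m=0$, split off from both towers in (F3) the constant summand $\mathbb Z$ generated by $1$.

The remaining source groups are finite. For $m\ne0$ this is (F2). For $m=0$ they are the groups $I(H)/I(H)^n$. These are finite because $|H|\,y=(|H|-[H/1])\,y\in I(H)^2$ for every $y\in I(H)$.

The remaining target groups are finite for $n>m+1$. Indeed, they are finitely generated and rationally isomorphic to $\widetilde H^m(BH;\mathbb Q)=0$.

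It follows that all $\lim^1$ terms vanish, so Carlsson's theorem says that the map of towers is an isomorphism on limits. The limit functor is exact on towers of finite groups. Hence the kernel and cokernel towers have limit zero. In a tower of finite groups, the images of $M_{n+k}\to M_n$ stabilize at the image of the limit. So both towers are pro-zero.

## References

1. J. F. Adams, J.-P. Haeberly, S. Jackowski and J. P. May, *A generalization of the Segal conjecture*, Topology 27 (1988), 7–21.
2. M. F. Atiyah and G. B. Segal, *Equivariant K-theory and completion*, J. Differential Geom. 3 (1969), 1–18.
3. N. Bárcenas, *Mountain pass theorem with infinite discrete symmetry*, arXiv:1208.0766.
4. G. Carlsson, *Equivariant stable homotopy and Segal's Burnside ring conjecture*, Ann. of Math. 120 (1984), 189–224.
5. D. Degrijse, M. Hausmann, W. Lück, I. Patchkoria and S. Schwede, *Proper equivariant stable homotopy theory*, Mem. Amer. Math. Soc. 288 (2023); arXiv:1908.00779.
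6. T. tom Dieck, *Transformation Groups*, de Gruyter, 1987.
7. A. Dress, *A characterisation of solvable groups*, Math. Z. 110 (1969), 213–217.
8. W. Lück, *The Burnside ring and equivariant stable cohomotopy for infinite groups*, Pure Appl. Math. Q. 1 (2005), 479–541.
9. W. Lück, *The Segal conjecture for infinite discrete groups*, Algebr. Geom. Topol. 20 (2020), 965–986; arXiv:1901.09250.
10. W. Lück and B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001), 585–616.
11. T. Nikolaus, *A short proof of the Segal conjecture for $C_p$*, arXiv:2610.39440; *The generalized Segal conjecture and the coalgebraic Frobenius*, arXiv:2611.33372.
12. D. Quillen, *The spectrum of an equivariant cohomology ring I*, Ann. of Math. 94 (1971), 549–572.
13. K. Ragnarsson, *Completion of $G$-spectra and stable maps between classifying spaces*, arXiv:1001.0771.
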